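\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\newcommand{\s}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\newcommand{\M}{\mathcal M}
\newcommand{\tY}{\widetilde Y}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{Compact Homogeneous CR-Manifolds in K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

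\begin{abstract}
We determine which compact homogeneous CR-manifolds admit a CR-embedding into a K\"ahler manifold. No assumption is made on the Lie group, the isotropy, the Levi form or the codimension. The answer is given both by two conditions on a Lie algebra and by a splitting of the universal covering. It contains the theorem of Gilligan and Oeljeklaus on CR-solvmanifolds.
\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Borel and Remmert \cite{BR}, a compact homogeneous complex manifold is K\"ahler exactly when it is the product of a torus and a flag manifold. The corresponding problem for a compact homogeneous CR-manifold $Y$ is to decide whether $Y$ can be CR-embedded in a K\"ahler manifold. When it cannot, no complex manifold containing $Y$ is K\"ahler.

Most earlier work concerns orbits $Y=G_0/\Gamma\subset \widehat G/\Gamma$. Here $\widehat G$ is a simply connected solvable complex Lie group, $G_0$ is a real subgroup with $\g_0+i\g_0=\widehat\g$, and $\Gamma$ is discrete and cocompact in $G_0$. Loeb \cite{Lo} and Oeljeklaus and Richthofer \cite{OR} studied K\"ahler metrics on all of $\widehat G/\Gamma$. Gilligan and Oeljeklaus \cite{GO} proved that $Y$ has a K\"ahler neighbourhood if and only if three conditions hold: the same is true for the orbit of the nilradical; the ideal $\m=\g_0\cap i\g_0$ has a complementary subalgebra in $\g_0$; and $\g_0$ acts diagonalizably on $\m$ with imaginary spectrum. All these manifolds are parallelizable and Levi flat.

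For other groups, K\"ahler hypersurfaces were studied by Richthofer \cite{R}. Gilligan and Huckleberry \cite{GH} developed the fibration theory of compact homogeneous CR-manifolds in general. In the parallelizable K\"ahler case they found necessary conditions, for instance that the group is solvable if the codimension is at most two. We know of no characterization beyond the setting of \cite{GO}.

In this paper we solve the problem for every compact CR-manifold $Y=G/H$ on which a Lie group acts transitively by CR-automorphisms. In particular, $Y$ need not be Levi flat, and it need not be an orbit in a complex homogeneous space. Let $\m$ be the complex tangent space to the fiber of the CR-normalizer fibration. We construct a Lie algebra $\s$ which acts on $\m$ and maps onto the tangent space of $Y$. Theorem \ref{main} says that $Y$ embeds in a K\"ahler manifold if and only if $\s$ acts diagonalizably on $\m$ with imaginary spectrum and $\m$ has a complement compatible with both $\s$ and the CR-structure. Equivalently, the universal covering of $Y$ is an equivariant product of a Euclidean space $\C^m$ and a CR-manifold whose complex directions are separated by an invariant CR-map to projective space. In the setting of \cite{GO} one has $\s=\g_0$. We thus recover their theorem for arbitrary groups, and its first condition turns out to be superfluous.

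Two ideas are taken from \cite{OR,GOR,GO}: averaging over a lattice quotient, and passing to the orthogonal complement of $\m$ with respect to the K\"ahler form. They do not apply directly, since $G/H$ may have no invariant measure and right translations need not preserve the CR-structure. We overcome this by composing right translations with automorphisms from a compact group, in the spirit of the semisimple splitting of solvable groups \cite{Aus}. The resulting group is transitive on the universal covering of $Y$ and contains the fundamental group as a cocompact lattice.

Three examples show how the general case differs from the solvable one. We then decide, for arbitrary simply connected $\widehat G$, when the whole of $\widehat G/\Gamma$ is K\"ahler. The last section treats codimension at most two. The ambient K\"ahler manifolds in this paper are not required to be compact.

\section{The Normalizer Fibration}

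{\it Throughout, $G$ is a connected, simply connected real Lie group, $H$ is a closed subgroup, and $Y=G/H$ is compact and carries a $G$-invariant integrable CR-structure $(T^cY,J)$.} Simple connectivity is no restriction, since we do not require the action to be effective.

Let $o$ be the base point, so that $T_oY=\g/\h$. The preimage $\q\subset\g_\C$ of $T^{0,1}_oY=\{u+iJu : u\in T^c_oY\}$ is a complex subalgebra with $\q\cap\g=\h$, and it is normalized by $H$. The universal covering of $Y$ is $\tY=G/H^\circ$, with covering group $\Gamma=H/H^\circ$.

The CR-structure is real analytic. Hence $Y$ is a generic real analytic submanifold of a complex manifold $X$, whose germ along $Y$ is unique \cite{AF}. Real analytic CR-maps from open subsets of $Y$ to complex manifolds extend uniquely to germs of holomorphic maps on $X$; see \cite[\S2.1]{GH}.

\begin{Def}
We call $Y$ {\it locally K\"ahler} if it has a K\"ahler neighbourhood in $X$. A {\it CR-K\"ahler form} on a CR-manifold is a smooth closed real $2$-form $\omega$ such that
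\[
\omega(Ju,Ju')=\omega(u,u'),\qquad \omega(u,Ju)>0
\]
for all complex tangent vectors $u\neq0$ and $u'$.
\end{Def}

We recall the CR-normalizer fibration; see \cite{AHR,R,GH}. Put
\[
N=\{g\in G:\Ad(g)\q=\q\},\qquad B=\Ad(G)\q\cong G/N .
\]
The orbit $B$ is a compact submanifold of a Grassmannian of $\g_\C$, which we regard as embedded in projective space. Let $\pi:Y\to B$ be the map $gH\mapsto\Ad(g)\q$. Its differential at $o$ is induced by the complex linear map
\[
\g_\C\to\operatorname{Hom}(\q,\g_\C/\q),\qquad \xi\mapsto\ad\xi,
\]
which vanishes on $\q$. Therefore $\pi$ is a real analytic CR-map to projective space. Set
\[
\M=T^cY\cap\ker d\pi,\qquad \fl=\n/\h,\qquad \m=\M_o=\fl\cap T^c_oY .
\]
Then $\M$ is a $J$-stable subbundle, and we consider $\m$ as a complex vector space of dimension $m$. The pullback $\omega_\pi$ of the Fubini--Study form under $\pi$ is closed. On $T^cY$ it is $J$-invariant and semipositive, with null space $\M$. We use the same symbols for the lifts of these objects to $\tY$.

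An automorphism of $\g$ which preserves $\q$ also preserves $\h$ and $\n$, and it acts complex linearly on $\m$. In particular, $\m$ is an ideal of $\fl$, and its bracket is complex bilinear. The group $L=N/H^\circ$ acts on $\tY$ from the right by CR-automorphisms. For $v\in\m$ let $v^\#$ be the vector field on $\tY$ with flow $y\mapsto y\exp tv$. These fields trivialize $\M$, and
\[
(Jv)^\#=Jv^\#,\qquad [v,w]^\#=[v^\#,w^\#].
\]

The next lemma is a version of the reduction to compact groups in \cite[\S4]{GH}. We include a proof, because we need the compact group to consist of automorphisms of $\g$.

\begin{Lem}\label{compact}
There is a compact connected subgroup $K\subset\Aut(\g)$ with $K\q=B$.
\end{Lem}

\begin{proof}
Let $\mathbf D\subset\Aut(\g_\C)$ be the Zariski closure of $\Ad(G)$. It is defined over $\R$. Let $D$ be the identity component of the Lie group $\mathbf D(\R)$, and let $\fd$ be its Lie algebra. The simultaneous stabilizer $\mathbf D_\q$ of $\q$ and $\overline\q$ is defined over $\R$, and so is the normal algebraic subgroup $\mathbf D_\q\cdot[\mathbf D,\mathbf D]$. The latter is the kernel of an algebraic representation $\tau$ of $\mathbf D$ defined over $\R$.

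The group $\tau(\Ad G)$ is a continuous image of $G/N$, so it is compact. By Chevalley's theorem, a compact group of real matrices is the group of real points of its Zariski closure. Thus $\tau(D)=\tau(\Ad G)$, and so
\[
\fd=\ad\g+\fd_\q+[\fd,\fd].
\]
Moreover $[\fd,\fd]=[\ad\g,\ad\g]$ by \cite[7.9]{Bo}. Hence $\fd=\ad\g+\fd_\q$. This means that the compact set $B$ is open in the connected manifold $D/D_\q$, and so $B=D/D_\q$.

The group $D_\q$ has finitely many components, being open in $\mathbf D_\q(\R)$. Thus $D/D_\q^\circ$ is compact. By Montgomery's theorem \cite{Mo}, a connected Lie group acting transitively on a compact manifold with connected isotropy has a transitive compact subgroup. We take for $K$ the identity component of such a subgroup of $D$.
\end{proof}

Fix any $K$ as in the lemma. By the proof and the conjugacy of maximal compact subgroups, every maximal compact subgroup of $D$ will do. If $\q$ is an ideal, we take $K=\{1\}$. Since $G$ is simply connected, $K$ acts on $G$. Define
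\[
S=\{(g,k)\in G\rtimes K:\ \Ad(g)k\,\q=\q\}.
\]
Its Lie algebra is
\begin{equation}\label{defs}
\s=\{(\xi,\kappa)\in\g\rtimes\mathfrak k:\ (\ad\xi+\kappa)\q\subset\q\}.
\end{equation}
We identify $N$ with the normal subgroup $N\times\{1\}$ of $S$. The group $S$ has the complex representation $\rho(g,k)=\Ad(g)k$ on $\m$, and $\zeta=(\xi,\kappa)\in\s$ acts on $\m$ by $\dot\rho(\zeta)=\ad\xi+\kappa$. Finally, let
\[
p:\s\to\g/\h,\qquad p(\xi,\kappa)=\xi+\h .
\]

\begin{Prop}\label{S}
The formula $(g,k)\cdot xH^\circ=k(x)g^{-1}H^\circ$ defines a transitive real analytic action of $S$ on $\tY$ by CR-automorphisms. It has the following properties.
\begin{itemize}
\item[a)] The orbit map at $o$ has differential $-p$, and $S$ has finitely many components.
\item[b)] The subgroup $N$ acts by right translations, and $H$ acts as the covering group. For $s\in S$ and $v\in\m$ one has $s_*v^\#=(\rho(s)v)^\#$.
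\item[c)] The space $S/H$ is compact and has an $S$-invariant probability measure.
\end{itemize}
\end{Prop}

\begin{proof}
The group $G\rtimes K$ acts on $G$ by $(g,k)\cdot x=k(x)g^{-1}$. For $s=(g,k)$ we have
\[
s\cdot(x\exp\xi)=(s\cdot x)\exp(\Ad(g)k\,\xi).
\]
If $s\in S$, then $\Ad(g)k$ preserves $\q$ and $\h$. Hence $s$ descends to a CR-automorphism of $\tY$, and b) follows.

Since $K\q=\Ad(G)\q$, both projections $S\to G$ and $S\to K$ are surjective. Surjectivity of the first gives transitivity. The differential of the orbit map is clearly $-p$. As $\tY$ is connected, $S^\circ$ is transitive as well. Thus every component of $S$ meets the isotropy group $H^\circ\rtimes K_\q$, which has finitely many components. This proves a).

Surjectivity of the second projection gives $S/N\cong K$. Since $N/H$ is compact, so is $S/H$. The subgroup $H^\circ$ is normal in $S$, so $\Gamma$ is a discrete cocompact subgroup of the Lie group $S/H^\circ$. A Lie group with such a subgroup is unimodular, and its Haar measure induces the measure required in c).
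\end{proof}

\section{The Characterization}

The proof of the theorem rests on four lemmas.

\begin{Lem}\label{average}
If $Y$ has a CR-K\"ahler form, then $\tY$ has an $S$-invariant CR-K\"ahler form.
\end{Lem}

\begin{proof}
The lift $\omega_0$ of the given form is $H$-invariant, so $s_*\omega_0$ depends only on the coset $sH$. Every $s_*\omega_0$ is a CR-K\"ahler form. Hence so is the average $\int_{S/H}s_*\omega_0\,d\mu$ with respect to the measure $\mu$ of Proposition \ref{S}. The average is $S$-invariant because $\mu$ is.
\end{proof}

\begin{Lem}\label{develop}
Suppose $Y$ has a CR-K\"ahler form. Then $\m$ is abelian and has a $\rho(S)$-invariant hermitian product. Furthermore, there are real analytic maps $f:\tY\to\m$ and $c:S\to\m$ such that $f$ is CR, $f(o)=0$, and
\begin{equation}\label{equiv}
f(y\exp v)=f(y)+v,\qquad f(s\cdot y)=\rho(s)f(y)+c(s)
\end{equation}
for all $y\in\tY$, $v\in\m$ and $s\in S$.
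\end{Lem}

\begin{proof}
Let $\omega$ be the form given by Lemma \ref{average}. It is real analytic, because it is invariant under a transitive analytic action. The flow of $v^\#$ lies in $S$, so Cartan's formula shows that $\iota_{v^\#}\omega$ is closed. For the functions $\phi_{v,w}=\omega(v^\#,w^\#)$ it follows that
\[
d\phi_{v,w}=-\iota_{[v,w]^\#}\,\omega .
\]
Replacing $(v,w)$ by $(Jv,Jw)$ leaves $\phi_{v,w}$ unchanged and reverses the sign of $[v,w]$. Hence both sides vanish. Positivity of $\omega$ gives $[v,w]=0$, and each $\phi_{v,w}$ is a constant, which we denote by $\omega_\m(v,w)$. This is the K\"ahler form of a hermitian product on $\m$. It is $\rho(S)$-invariant by Proposition \ref{S} b).

Define an $\m$-valued $1$-form $\theta$ on $\tY$ by
\[
\omega_\m(\theta(u),w)=\omega(u,w^\#)\qquad\text{for all } w\in\m .
\]
It is real analytic and closed, and $\theta(v^\#)=v$. Invariance of $\omega$ and $\omega_\m$ under $S$ gives $s^*\theta=\rho(s)\theta$. Their invariance under $J$ gives $\theta(Ju)=J\theta(u)$ for $u\in T^c\tY$. Since $\tY$ is simply connected, $\theta=df$ for a unique $f$ with $f(o)=0$. This map has the stated properties, with $c(s)=f(s\cdot o)$.
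\end{proof}

By \eqref{equiv}, the maps $v\mapsto\rho(s)v+c(s)$ form an action of $S$ on $\m$ by holomorphic isometries.

\begin{Lem}\label{extend}
If $Y$ has a CR-K\"ahler form, then $Y$ is locally K\"ahler.
\end{Lem}

\begin{proof}
Take $f$ and $\omega_\m$ from Lemma \ref{develop}. The map $\pi$ and the local branches of $f$ on $Y$ extend to germs of holomorphic maps on $X$. Two branches of $f$ differ by a holomorphic isometry of $\m$. By uniqueness, so do their extensions. The pullbacks of $\omega_\m$ under these extensions therefore glue to a form on a neighbourhood of $Y$. Add the pullback of the Fubini--Study form under the extension of $\pi$. The sum $\Omega$ is a closed semipositive $(1,1)$-form near $Y$. It is positive on $T^cY$, because $df$ is injective on $\M$ and $\omega_\pi$ has null space $\M$.

Cover $Y$ by finitely many open sets of $X$ in which it has defining functions $r_{j1},\dots,r_{jd}$. Choose cut-off functions $\chi_j\ge0$ supported in these sets, with positive sum on $Y$, and put $r=\sum_{j,l}\chi_jr_{jl}^2$. At the points of $Y$,
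\[
i\partial\bar\partial r=2\sum_{j,l}\chi_j\,i\partial r_{jl}\wedge\bar\partial r_{jl}.
\]
This form is semipositive on $TX|_Y$ with null space $T^cY$. Hence $\Omega+i\partial\bar\partial r$ is positive on $TX|_Y$, and so it is a K\"ahler form near $Y$.
\end{proof}

\begin{Lem}\label{unitary}
Let $\mathfrak c$ be a real Lie algebra of complex matrices. Suppose that each of its elements is diagonalizable with purely imaginary spectrum. Then $\mathfrak c$ is skew-hermitian for some hermitian product.
\end{Lem}

\begin{proof}
The invariant form $-\operatorname{tr}(xy)$ is real and positive definite on $\mathfrak c$. So $\mathfrak c$ is the direct sum of its center and a compact semisimple ideal. The ideal generates a compact group, by Weyl's theorem. The center is simultaneously diagonalizable and generates a relatively compact group. Thus $\mathfrak c$ generates a relatively compact group, and we can average any hermitian product over its closure.
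\end{proof}

We now state the main result. Recall that $\s$ is the algebra \eqref{defs}.

\begin{Th}\label{main}
For a compact homogeneous CR-manifold $Y=G/H$ the following are equivalent.
\begin{itemize}
\item[1)] $Y$ is locally K\"ahler.
\item[2)] $Y$ has a smooth CR-embedding into a K\"ahler manifold.
\item[3)] $Y$ has a CR-K\"ahler form.
\item[4)] There is a CR-isomorphism $\tY\cong\C^m\times Z$ with the following properties. The group $\Gamma$ acts diagonally, and on $\C^m$ it acts by holomorphic Euclidean isometries. The CR-manifold $Z$ has a $\Gamma$-invariant CR-map to a projective space whose differential is injective on $T^cZ$.
\item[5)] The following two conditions hold:
\begin{itemize}
\item[i)] every element of $\s$ acts on $\m$ diagonalizably and with purely imaginary spectrum;
\item[ii)] there is a real subspace $E$ with $\g/\h=E\oplus\m$ such that $p^{-1}(E)$ is a subalgebra of $\s$ and $E\cap T^c_oY$ is $J$-stable.
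\end{itemize}
\end{itemize}
\end{Th}

\begin{proof}
The implications 1) $\Rightarrow$ 2) $\Rightarrow$ 3) are clear, and 3) $\Rightarrow$ 1) is Lemma \ref{extend}.

\medskip\noindent
3) $\Rightarrow$ 4): Take $f$ from Lemma \ref{develop}. By \eqref{equiv} it is a submersion. Let $Z=f^{-1}(0)$. Since $f$ is CR and $df$ maps $\M$ isomorphically onto $\m$, the space $T^cZ:=TZ\cap T^c\tY$ is a $J$-stable complement to $\M$ in $T^c\tY|_Z$. The map
\[
\m\times Z\to\tY,\qquad (v,z)\mapsto z\exp v,
\]
has the inverse $y\mapsto\big(f(y),\,y\exp(-f(y))\big)$. It is a CR-isomorphism, because it is holomorphic in $v$ and right translation by $\exp v$ is a CR-automorphism. By Proposition \ref{S} b), an element $s\in S$ acts in these coordinates by
\[
(v,z)\mapsto\big(\rho(s)v+c(s),\ (s\cdot z)\exp(-c(s))\big).
\]
This action is diagonal, and it is isometric on $\m$. The map $\pi$ is invariant under right translation by $L$. Hence $\pi|_Z$ is $\Gamma$-invariant. Its differential is injective on $T^cZ$ because $T^cZ\cap\M=0$.

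\medskip\noindent
4) $\Rightarrow$ 3): Add the Euclidean form of $\C^m$ and the pullback of the Fubini--Study form to $Z$. The sum is a $\Gamma$-invariant CR-K\"ahler form on $\tY$.

\medskip\noindent
3) $\Rightarrow$ 5): Condition i) holds because $\rho(S)$ is unitary by Lemma \ref{develop}. Let $E=\ker df_o$. This is a complement to $\m$, and $E\cap T^c_oY$ is $J$-stable because $f$ is CR. The differential of $c$ at the identity is $-df_o\circ p$. Therefore $p^{-1}(E)$ is the isotropy algebra at $0$ of the affine action of $S$ on $\m$. In particular, it is a subalgebra.

\medskip\noindent
5) $\Rightarrow$ 3): By i) and Lemma \ref{unitary}, $\m$ has an $\s$-invariant hermitian product. Let $\omega_\m$ be its K\"ahler form. For $v\in\m$, both $\ad v$ and $\ad Jv=i\ad v$ are skew-hermitian on $\m$. Hence $\m$ is abelian.

Let $P:\g/\h\to\m$ be the projection along $E$, and put $\vartheta=P\circ p$. We claim that
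\begin{equation}\label{cocycle}
\vartheta([\zeta,\zeta'])=\dot\rho(\zeta)\vartheta(\zeta')-\dot\rho(\zeta')\vartheta(\zeta)\qquad(\zeta,\zeta'\in\s).
\end{equation}
Let $\widetilde\m\subset\n$ be the preimage of $\m$. It is an ideal in $\s$, and $\s=p^{-1}(E)+\widetilde\m$. If $\zeta,\zeta'$ both lie in $p^{-1}(E)$, or both lie in $\widetilde\m$, then the two sides of \eqref{cocycle} vanish. If $\zeta\in p^{-1}(E)$ and $\zeta'\in\widetilde\m$, then both sides equal $\dot\rho(\zeta)\vartheta(\zeta')$. This proves the claim.

Put $\sigma(\zeta,\zeta')=\omega_\m(\vartheta\zeta,\vartheta\zeta')$. By \eqref{cocycle},
\[
\sum_{\rm cyclic}\sigma([\zeta,\zeta'],\zeta'')=
\sum_{\rm cyclic}\Big(\omega_\m(\dot\rho(\zeta)\vartheta\zeta',\vartheta\zeta'')+\omega_\m(\vartheta\zeta',\dot\rho(\zeta)\vartheta\zeta'')\Big)=0 .
\]
Thus $\sigma$ is a closed left invariant $2$-form on $S^\circ$. Its contraction with any element of the isotropy algebra $\ker p$ vanishes. The fibers of $S^\circ\to\tY$ are connected, because $\tY$ is simply connected. So $\sigma$ descends to a closed $S^\circ$-invariant form on $\tY$, whose value at $o$ is $P^*\omega_\m$.

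By ii), $P$ is complex linear on $T^c_oY=(E\cap T^c_oY)\oplus\m$. Hence $\sigma$ is $J$-invariant and semipositive on $T^c\tY$, and it is positive on $\M$. The finite sum $\sum_{s\in S/S^\circ}s_*\sigma$ has the same properties. It is $S$-invariant, and so it descends to $Y$. Adding $\omega_\pi$ gives a CR-K\"ahler form on $Y$.
\end{proof}

\noindent{\bf Remark.}
Condition 5) involves only the pair $(\g,\q)$ and the choice of $K$. Thus being locally K\"ahler does not depend on $H$ once $(\g,\q)$ is given, and 5) does not depend on $K$. When i) holds, ii) amounts to solving a finite system of linear equations for $P$: one requires $P|_\m={\rm id}$, $PJ=JP$ on $T^c_oY$, and \eqref{cocycle}.

\begin{Cor}
If $\m=0$, then $Y$ is locally K\"ahler. If $Y$ has finite fundamental group, the converse holds.
\end{Cor}

\begin{proof}
If $\m=0$, then 5) is trivially true. If $\tY$ is compact, then 4) forces $m=0$.
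\end{proof}

\begin{Cor}\label{compactgroup}
Suppose $\g$ is the Lie algebra of a compact group. Then $Y$ is locally K\"ahler if and only if the natural map $\m\to\g_\C/(\q+[\g_\C,\g_\C])$ is injective.
\end{Cor}

\begin{proof}
Take $K=\Ad(G)$. The element $(g^{-1},\Ad g)\in S$ acts on $\tY$ as left translation by $g$, and it acts trivially on $\m$. If $Y$ is locally K\"ahler, the closed form $df$ of Lemma \ref{develop} is therefore $G$-invariant. So $df_o$, viewed as a map on $\g$, vanishes on $[\g,\g]$. Its complex linear extension to $\g_\C$ vanishes on $\q$, and $df_o$ is the identity on $\m$. This gives the injectivity.

Conversely, let $\lambda_1,\dots,\lambda_r$ be a basis of the dual of $\g_\C/(\q+[\g_\C,\g_\C])$. These define closed invariant $1$-forms on $Y$ which are complex linear on $T^cY$. If they have no common zero on $\m\setminus\{0\}$, then $\omega_\pi+\sum i\lambda_j\wedge\bar\lambda_j$ is a CR-K\"ahler form.
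\end{proof}

Next we specialize to the setting of \cite{GO}, without solvability. A {\it triple} $(\Gamma_0,G_0,\widehat G)$ consists of a connected, simply connected complex Lie group $\widehat G$, a connected real Lie subgroup $G_0$ with $\g_0+i\g_0=\widehat\g$, and a discrete subgroup $\Gamma_0$ of $\widehat G$ which is contained and cocompact in $G_0$.

\begin{Cor}\label{triple}
Let $(\Gamma_0,G_0,\widehat G)$ be a triple, $Y=G_0/\Gamma_0$ and $\m=\g_0\cap i\g_0$. The following are equivalent.
\begin{itemize}
\item[1)] $Y$ is locally K\"ahler.
\item[2)] There is a splitting $\g_0=\fa\ltimes\m$, and for every $\xi\in\g_0$ the map $\ad\xi|_\m$ is diagonalizable with purely imaginary spectrum.
\item[3)] $Y$ has a closed real $2$-form $\omega$ with $\omega(u,Ju)>0$ for all nonzero $u\in T^cY$.
\end{itemize}
\end{Cor}

\begin{proof}
Let $G$ be the universal covering of $G_0$. The algebra $\q$ is the kernel of the natural map $(\g_0)_\C\to\widehat\g$, so it is an ideal. Hence $K=\{1\}$, $\s=\g_0$ and $T^c_oY=\m$. The equivalence of 1) and 2) is now Theorem \ref{main}. Clearly 1) implies 3).

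Assume 3). Averaging as in Lemma \ref{average} gives a $2$-cocycle $\sigma$ on $\g_0$ with $\sigma(v,Jv)>0$ for nonzero $v\in\m$. In particular, $\sigma$ is nondegenerate on $\m$. Since $\m$ is an ideal, the cocycle identity shows that its $\sigma$-orthogonal complement $\fa$ is a subalgebra.

The summands of $\m_\C=\m^{1,0}\oplus\m^{0,1}$ commute with each other. So the cocycle identity gives $\sigma([U,V],\overline W)=0$ for $U,V,W\in\m^{1,0}$. Taking $W=[U,V]$, we see that $\m$ is abelian. The same identity then shows that each $\ad\xi|_\m$ is skew with respect to $\sigma$. Being complex linear, it is also skew with respect to the $J$-invariant inner product $\sigma(v,Jw)+\sigma(w,Jv)$. This proves 2).
\end{proof}

Thus, if 2) fails, a complex manifold containing $Y$ does not even have a symplectic form which tames its complex structure.

\section{Examples}

The first example shows that the compatibility with $J$ in condition 5) ii) is needed. The second shows that $\s$ cannot be replaced by $\g$. The third is a locally K\"ahler triple in which a simple group acts irreducibly on $\m$.

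\subsection{An elliptic bundle over the three-sphere}\label{sphere}
Let $G=SU(2)\times\C$, and let $H$ be a lattice in the factor $\C$, whose coordinate we call $w$. Choose $\eta\in\mathfrak{su}(2)_\C$ such that $\eta$ and $\bar\eta$ are linearly independent. For $t\in\C$, the abelian subalgebra
\[
\q_t=\C(\eta+t\partial_w)\oplus\C\,\partial_{\bar w}
\]
defines a homogeneous CR-hypersurface $Y_t$, diffeomorphic to $S^3\times\C/H$. Since $[\eta,\bar\eta]\notin\C\eta+\C\bar\eta$, the space $\m$ is the center $\C$ of $\g$.

The manifold $Y_0$ is a CR-product and is locally K\"ahler. For $t\ne0$ we have $\q_t+[\g_\C,\g_\C]=\g_\C$. By Corollary \ref{compactgroup}, $Y_t$ then embeds in no K\"ahler manifold. Nevertheless, with $K=\Ad(G)$ the algebra $\s$ acts trivially on $\m$, and $E=\mathfrak{su}(2)$ satisfies every requirement of 5) ii) except the one involving $J$.

The closed form $i\,dw\wedge d\bar w+C\omega_\pi$ is positive on the complex lines of $T^cY_t$ when $C$ is large. So the implication 3) $\Rightarrow$ 1) of Corollary \ref{triple} does not extend to general $Y$.

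\subsection{No splitting inside $\g$}
Let
\[
Y=\big((\R^2\setminus\{0\})/2^{\Z}\big)\times\R/\Z .
\]
In the coordinates $\arg x$ and $w=\log|x|+it$, this is the product of a circle and an elliptic curve. With the product CR-structure it is locally K\"ahler. The group $SL_2(\R)\times\R$ acts transitively by $(x,t)\mapsto(Ax,t+b)$. The action is CR, because it changes $w$ by a function of $\arg x$.

Let $\xi_+,\xi_0,\xi_-$ be the standard basis of $\mathfrak{sl}_2(\R)$. At the point $((1,0),0)$ we have
\[
\h=\R\xi_+,\qquad \q=\C\xi_++\C(\xi_0+i\partial_t),\qquad \n=\langle\xi_+,\xi_0,\partial_t\rangle,\qquad \m=\n/\h .
\]
The preimage in $\g$ of a complement to $\m$ is spanned by $\xi_+$ and a vector $\xi_-+a\xi_0+b\partial_t$. Their bracket is $\xi_0-2a\xi_+$, so this preimage is never a subalgebra of $\g$.

On the other hand, take $K=\Ad SO(2)$ and $\xi=\xi_+-\xi_-$. The element $(\xi,-\ad\xi)$ of $\s$ commutes with $\xi_+$. The subalgebra spanned by these two elements gives the splitting required in 5) ii).

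\subsection{A quaternionic example}\label{quat}
Let $Q$ be the quaternion algebra $(-1,\sqrt2)$ over $\mathbb Q(\sqrt2)$, so that $Q\otimes_{\mathbb Q}\R=M_2(\R)\times\mathbb H$. An order $\mathcal O\subset Q$ is a lattice in this vector space. Since $Q$ is a division algebra, the group $\mathcal O^1$ of elements of reduced norm one is a cocompact lattice in $SL_2(\R)\times SU(2)$. Identify $\mathbb H$ with $\C^2$ by means of right multiplication by $\C$. Using the actions by left multiplication, put $\Gamma_0=\mathcal O^1\ltimes\mathcal O$ and
\begin{align*}
G_0&=(SL_2(\R)\times SU(2))\ltimes(M_2(\R)\times\C^2),\\
\widehat G&=(SL_2(\C)\times SL_2(\C))\ltimes(M_2(\C)\times\C^2).
\end{align*}
This is a triple with $\m=\C^2$. The ideal $\m$ has an obvious complementary subalgebra, and $\g_0$ acts on it through $\mathfrak{su}(2)$. By Corollary \ref{triple}, $G_0/\Gamma_0$ is locally K\"ahler. In contrast to the solvable case, the action on $\m$ has no common eigenvector.

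\section{A Remark on the Global Problem}

For solvable triples, the K\"ahler property of the whole of $\widehat G/\Gamma_0$ is the subject of \cite{Lo,OR}. Corollary \ref{triple} reduces this question, for any triple, to the following theorem of Loeb \cite{Lo}. Let $\widehat A$ be a connected, simply connected complex Lie group, and let $A$ be a connected real form. If $\ad\xi$ has purely imaginary spectrum for all $\xi\in\fa$, then $\widehat A$ has a smooth strictly plurisubharmonic function which is right $A$-invariant. Otherwise $\widehat A$ has no right $A$-invariant K\"ahler form.

\begin{Prop}
Let $(\Gamma_0,G_0,\widehat G)$ be a triple. Then $\widehat G/\Gamma_0$ is K\"ahler if and only if $G_0/\Gamma_0$ is locally K\"ahler and $\ad\xi$ has purely imaginary spectrum on $\g_0$ for all $\xi\in\g_0$.
\end{Prop}

\begin{proof}
Under either hypothesis, $G_0/\Gamma_0$ is locally K\"ahler. So $\g_0=\fa\ltimes\m$, where $\m$ is abelian and $\g_0$ acts on it by skew-hermitian maps. We have $\fa\cap i\fa\subset\fa\cap\m=0$, and counting dimensions gives $\widehat\g=(\fa\oplus i\fa)\ltimes\m$. Hence $\widehat G=\widehat A\ltimes\m$ and $G_0=A\ltimes\m$, with $A$ and $\widehat A$ as in Loeb's theorem. The spectral condition holds for $\g_0$ if and only if it holds for $\fa\cong\g_0/\m$.

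Suppose $\widehat G/\Gamma_0$ is K\"ahler. Averaging over $G_0/\Gamma_0$ gives a right $G_0$-invariant K\"ahler form on $\widehat G$. We restrict it to $\widehat A$, and Loeb's theorem gives the spectral condition.

Conversely, let $\varphi$ be the function on $\widehat A$ provided by Loeb's theorem. Write the elements of $\widehat G$ as $a\exp w$, with $a\in\widehat A$ and $w\in\m$. Right multiplication by $a_0\exp w_0\in G_0$ is the map $(a,w)\mapsto(aa_0,\Ad(a_0)^{-1}w+w_0)$. It preserves the K\"ahler form $i\partial\bar\partial(\varphi(a)+|w|^2)$, which therefore descends to $\widehat G/\Gamma_0$.
\end{proof}

In Example \ref{quat} the algebra $\g_0$ contains $\mathfrak{sl}_2(\R)$. So in that example $\widehat G/\Gamma_0$ is not K\"ahler.

\section{Low Codimensions}

We return to an arbitrary $Y=G/H$ and write $d=\dim Y-\operatorname{rank}_\R T^cY$ for its codimension. For CR-solvmanifolds with $d\le2$ a classification up to finite coverings is given in \cite{GO}. We show that for $d\le 2$ the group $\rho(\Gamma)$ is finite for every locally K\"ahler $Y$.

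Put $M=\exp\m\subset L$, and let $T$ be the identity component of the closure of $M\Gamma$ in $L$. We use the following results on lattices from \cite[8.24, 3.5, 2.17]{Ra}.
\begin{itemize}
\item[(A)] Let $R$ be a closed connected solvable normal subgroup of a Lie group, and let $\Gamma$ be a discrete subgroup. Then the identity component of $\overline{R\Gamma}$ is solvable (Auslander).
\item[(B)] A lattice in a simply connected solvable Lie group meets the nilradical in a cocompact lattice (Mostow).
\item[(C)] A lattice in a simply connected nilpotent Lie group meets the center in a cocompact lattice (Malcev).
\end{itemize}

\begin{Lem}\label{tori}
If $Y$ is locally K\"ahler, then $T$ is abelian and $\Lambda=T\cap\Gamma$ is cocompact in $T$. Thus the closures of the leaves of $\M$ in $Y$ are real tori.
\end{Lem}

\begin{proof}
By \eqref{equiv} we have $c(\exp v)=-v$, so the abelian normal subgroup $M$ is closed in $L$. By (A), $T$ is solvable. Since $T$ is open in $\overline{M\Gamma}$ and contains $M$, we have $\overline{M\Gamma}=T\Gamma$. Hence $T/\Lambda$ is compact and $M\Lambda$ is dense in $T$.

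Replace $T$ by its universal covering and $\Lambda$ by its preimage. The nilradical $U$ of $T$ contains $M$, and $U\Lambda$ is closed by (B). So $U\Lambda=T$. As $\Lambda$ is countable, $T=U$ is nilpotent. Its action on $\m$ is then both unipotent and unitary, so $M$ is central in $T$. Repeating the argument with the center in place of $U$, and with (C) in place of (B), shows that $T$ is abelian.
\end{proof}

\begin{Th}
Suppose $d\le2$. Then $Y$ is locally K\"ahler if and only if some finite covering $Y'$ has closed complex $1$-forms $\theta_1,\dots,\theta_m$ which are complex linear on $T^cY'$ and restrict to a basis of the dual of $\M$ at every point. In this case $\rho(\Gamma)$ is finite and $b_1(Y')\ge2m$.
\end{Th}

\begin{proof}
If such forms exist, then $\omega_\pi+\sum i\theta_j\wedge\bar\theta_j$ is a CR-K\"ahler form on $Y'$. Summing over the sheets gives one on $Y$. The real and imaginary parts of the $\theta_j$ are pointwise independent, whereas an exact real $1$-form on $Y'$ has a zero. Hence $b_1(Y')\ge2m$.

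Now suppose $Y$ is locally K\"ahler. It suffices to show that $\rho(\Gamma)$ is finite. Indeed, the components of $df$ then descend to $Y'=\tY/(\Gamma\cap\ker\rho)$ and are the required forms.

By Lemma \ref{tori} we have $\rho(T)=1$. So $c|_T$ is a homomorphism, and $c(\gamma t\gamma^{-1})=\rho(\gamma)c(t)$ for $\gamma\in\Gamma$ and $t\in T$. The kernel $\ft_1$ of the differential of $c|_T$ is thus $\Ad(\Gamma)$-invariant, and $\ft=\m\oplus\ft_1$. Since $\ft\cap T^c_oY=\m$, we have $\dim\ft_1\le d$. Also, $\Ad(\Gamma)$ preserves the lattice $\exp^{-1}(\Lambda)\subset\ft$. There are two cases.

\medskip\noindent
{\bf Case $\dim\ft_1\le1$.} The determinant of $\Ad\gamma$ on $\ft$ is $\pm1$, and $\Ad\gamma$ is unitary on $\m$. So it acts on $\ft_1$ by $\pm1$. The group $\Ad(\Gamma)|_\ft$ is therefore bounded. Since it preserves a lattice, it is finite, and so is $\rho(\Gamma)$.

\medskip\noindent
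{\bf Case $\dim\ft_1=d$.} Here $T_oY=T^c_oY\oplus\ft_1$ with $\ft_1\subset\fl=\ker d\pi_o$. It follows that $\fl=\ft$, and that the tangent space $d\pi(T_oY)=d\pi(T^c_oY)$ of $B$ is complex. So $B$ is a compact complex submanifold of the Grassmannian. It is then a closed orbit of the complexification of $K$. Hence it is a flag manifold, and so it is simply connected. Thus $N$ is connected and $L=T$. We conclude that $\Gamma\subset T$ and $\rho(\Gamma)=1$.
\end{proof}

\noindent{\bf Remark.}
For $d=0$ the second case gives $L=M$, and statement 4) of Theorem \ref{main} becomes the Borel--Remmert decomposition $Y\cong(M/\Gamma)\times B$. The bound $d\le2$ is sharp. The locally K\"ahler manifold built from a Salem number in \cite[\S4.3]{GO} has $d=3$ and $m=1$. It is the mapping torus of an automorphism of a real $4$-torus, none of whose eigenvalues is a root of unity. All its finite coverings therefore have $b_1=1$.

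\end{document}
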